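\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\tBP}[1]{BP\langle #1\rangle}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\fa}{\mathfrak{a}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ann}{Ann}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{ex}[equation]{Example}
\numberwithin{equation}{section}

\title{On $\tBP{n}$-cooperations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the cooperations of the truncated Brown--Peterson spectrum $\tBP{n}$ at every height and every prime. For $m\geq n$, the torsion in $\tBP{n}_*\tBP{m}$ is an $\F_p$-vector space in Adams filtration $0$. The quotient is even and torsion free over $\tBP{n}_*$, and we give a basis for it in closed form. We also split $\tBP{n}\wedge\tBP{m}$, without completion, into finite $\tBP{n}$-modules whose homology is given by the Brown--Gitler comodules.
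\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper describes the algebra of cooperations of the \emph{truncated Brown--Peterson spectrum} $\tBP{n}$, for all $n$ and all primes $p$. At height $1$ the calculation goes back to Adams \cite{Adams}. At height $2$ it is due to Culver, at the prime $2$ in \cite{Culver} and at odd primes in \cite{CulverOdd}. He showed that the $E_2$-page of the Adams spectral sequence for $\tBP{2}\wedge\tBP{2}$ has the form
\[
\cC\oplus V,
\]
where $V$ lies in Adams filtration $0$ and $\cC$ is even and $v_2$-torsion free, and he found a recursion producing a basis of $\cC$. In \cite[\S2.5]{Culver} he raised the problem of extending this to $\tBP{n}\wedge\tBP{m}$ for $m\geq n$, and pointed out that his Margolis homology argument does not appear to do so.

Cooperations are the input to the $\tBP{n}$-based Adams spectral sequence, and for that purpose one wants a splitting of $\tBP{n}\wedge\tBP{n}$ into finite $\tBP{n}$-modules. At height $1$, Mahowald \cite{Mahowald} and Kane \cite{Kane} obtained such splittings using Brown--Gitler spectra. Tatum \cite{Tatum} gave a $p$-complete splitting at height $2$. She notes that the obstructions at height $3$ are unresolved, and that at greater heights the relevant Brown--Gitler spectra are not known to exist.

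The paper has three parts. The first extends Culver's decomposition to all $n$ and $p$, and to any number of smash factors (Theorem \ref{main}). The summand $\cC$ turns out to be torsion free over the whole of $\F_p[v_0,\dots,v_n]$. The second part replaces the recursion by an explicit monomial basis of $\tBP{n}_*\tBP{m}$ modulo torsion (Theorem \ref{basis}). The third constructs finite $MU$-modules $G_k$ and, for all $n\leq m$, an equivalence of $p$-local $\tBP{n}$-modules
\[
\tBP{n}\wedge\tBP{m}\simeq\bigvee_{k\geq0}\Sigma^{2(p-1)k}\,\tBP{n}\wedge_{MU}G_k
\]
(Theorem \ref{BG}). Here $\tBP{n}\wedge_{MU}G_k$ has the homology that the smash product of $\tBP{n}$ with the $k$th Brown--Gitler spectrum for $\tBP{m-1}$ would have. We do not construct these finite spectra. Nor do we identify our summands with such smash products when the spectra do exist, as Kane and Tatum do at heights $1$ and $2$.

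Along the way we show that the $p$-local homotopy type of $\tBP{m}$ does not depend on the choice of generators (Corollary \ref{unique}). This is due to Angeltveit and Lind \cite{AL} after completion. Lee \cite{Lee} proved a stronger $p$-local statement for odd $p$, and for $p=2$ and $m\leq3$. Our argument includes the remaining cases at $p=2$.

The first two parts rest on the observation that the $E_2$-page is computed by a Koszul complex whose strands are the ends of generalized Eagon--Northcott complexes. Koszul complexes were used at height $1$ by Baker and Richter \cite{BR}. The description of torsion by $Q_0\cdots Q_n$ and by determinants has a precedent in the work of Strickland \cite{Strickland} and Powell \cite{Powell} on elementary abelian groups. The third part uses the addition of $p$-typical curves. The relations defining the $G_k$ have the same leading terms as those found by Ravenel \cite{RavenelLoop} in $BP_*\Omega^2S^{2n+1}$. The idea of comparing forms of $\tBP{m}$ through a vanishing theorem for $\Ext$ comes from \cite{AL,Lee}.

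\subsection*{Conventions}

All spectra are localized at $p$, homology has coefficients in $\F_p$, and $q=2(p-1)$. We write $A_*$ for the dual Steenrod algebra and $E(n)$ for the exterior algebra on the Milnor primitives $Q_0,\dots,Q_n$. For odd $p$, the symbols $\xi_j,\tau_k$ denote the \emph{conjugates} of Milnor's generators. For $p=2$ they denote $\zeta_j^2$ and $\zeta_{k+1}$, where the $\zeta_j$ are the conjugate generators.

The $v_i\in BP_*\subset MU_*$ are Araki's generators, with $v_0=p$. By a \emph{form} of $\tBP{m}$ we mean an $MU$-module quotient
\[
MU/\bigl(x_i\ (i\neq p^k-1),\ \ v_k-f_k\ (k>m)\bigr),
\]
where $MU_*=BP_*[x_i]$ and $f_k\in\Z_{(p)}[v_1,\dots,v_m]$ has the degree of $v_k$. All statements hold for all forms. Every form admits an $\mathbb{E}_1$-$MU$-algebra structure \cite{Angeltveit}, and we fix one on the first smash factor.

\section{The Adams spectral sequence for $\tBP{n}\wedge\tBP{m}$}\label{sec:ASS}

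Fix $n\geq 0$, $r\geq1$ and integers $m_1,\dots,m_r\geq n$, and put
\[
X=\tBP{n}\wedge\tBP{m_1}\wedge\cdots\wedge\tBP{m_r},\qquad M=\bigotimes_{a=1}^r H_*\tBP{m_a}.
\]
By change of rings, the Adams spectral sequence for $X$ has
\[
E_2=\Ext_{E(n)_*}(\F_p,M).
\]
This is a module over $S=\Ext_{E(n)_*}(\F_p,\F_p)=\F_p[v_0,\dots,v_n]$.

\begin{thm}\label{main}
There is a decomposition of $S$-modules $E_2=\cC\oplus V$. The summand $V=Q_0\cdots Q_nM$ lies in Adams filtration $0$. The summand $\cC$ is a torsion free $S$-module, generated in filtration $0$ and concentrated in even $(t-s)$-degree.
\end{thm}

\begin{cor}
The Adams spectral sequence for $X$ collapses at $E_2$.
\end{cor}

\begin{proof}
Suppose that $E_j=E_2$. The image of $d_j$ has positive filtration, so it lies in $\cC$. Thus $d_j\cC=0$ by parity. If $x\in V$, then $v_0d_jx=d_j(v_0x)=0$, and so $d_jx=0$.
\end{proof}

\subsection{The module structure of $M$}

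Recall from \cite{Wilson} that $H_*\tBP{m}$ is free over $\F_p[\xi_1,\xi_2,\dots]$ on the square-free monomials in the $\tau_k$ with $k>m$. For $i\leq m$, the operation $Q_i$ is the derivation with
\[
Q_i\xi_j=0,\qquad Q_i\tau_k=\xi_{k-i}^{p^i}.
\]
Let $P\subset M$ be the polynomial algebra on the $r$ sets of variables $\xi_j$. As in \cite{Culver}, the \emph{length} of a monomial is its number of factors $\tau_k$, and its \emph{weight} is obtained by giving $\xi_j$ and $\tau_j$ weight $p^j$. Write $M^\ell$ for the part of length $\ell$. It is the $\ell$th exterior power of the free $P$-module $M^1$, and $Q_i$ acts by contraction. This also holds at $p=2$.

The $E_2$-page is the homology of
\[
K_n=\Bigl(S\otimes M,\ d=\sum_{i=0}^nv_iQ_i\Bigr),
\]
with Adams filtration given by polynomial degree in the $v_i$. When graded by length, $K_n$ is the Koszul complex over $S\otimes P$ on the elements
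\[
d\tau_k=v_0\xi_k+v_1\xi_{k-1}^p+\cdots+v_n\xi_{k-n}^{p^n},
\]
with one such family for each tensor factor. We write $H_\ell(K_n)$ for the homology in length $\ell$. The part $K_n(w)$ of weight $w$ is a bounded complex of finitely generated free $S$-modules.

\begin{lem}\label{bundle}
On $U=\Spec S\smallsetminus\{0\}$, the complex $K_n(w)$ is a resolution of a vector bundle $\cF(w)$.
\end{lem}

\begin{proof}
Take a field-valued point of $U$, with first nonzero coordinate $v_h$. There $d\tau_k$ is $v_h\xi_{k-h}^{p^h}$ plus a polynomial in variables of smaller index. So the $d\tau_k$ form a regular sequence, and every fibre of $K_n(w)$ over $U$ is exact in positive length. It follows that the top differential is locally a split injection, and we conclude by descending induction on length.
\end{proof}

\subsection{The Koszul homology}

We use the following theorem of commutative algebra. The letter $D$ denotes divided powers.

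\begin{thm}[{\cite[Theorem A2.10]{Eisenbud}}]\label{EN}
Let $\varphi:L\to L'$ be a map of free modules of ranks $f\geq g$ over a Noetherian ring, and let $0\leq c\leq f-g$. There is a natural complex
\[
\cdots\to W_1\to W_0\to\Lambda^cL\to\Lambda^{c-1}L\otimes L'\to\cdots\to\Sym^cL',
\]
where $W_j=\Lambda^{g+c+j}L\otimes D_j(L'^\vee)\otimes\Lambda^gL'^\vee$. The map out of $W_0$ is contraction with $\Lambda^g\varphi$, and the later maps are Koszul differentials. If the ideal of maximal minors of $\varphi$ has grade at least $f-g+1$, then the complex is exact except at its right end. It is exact over the locus where $\varphi$ is surjective.
\end{thm}

\begin{prop}\label{koszul}
For $\ell>0$, the group $H_\ell(K_n)$ lies in filtration $0$ and equals $Q_0\cdots Q_nM^{\ell+n+1}$.
\end{prop}

\begin{proof}
Let $P_N\subset P$ be generated by the $\xi_j$ with $j\leq N$. Let $L$ be the free $P_N$-module on the $\tau_k$ with $k\leq N$, and let $f$ be its rank. Consider
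\[
\varphi=d:L\to P_N\{v_0,\dots,v_n\}.
\]
The zero set of its maximal minors is the projection to $\Spec P_N$ of
\[
Z=\{d\tau_k=0\text{ for all }\tau_k\in L\}\subset\mathbb{P}^n\times\Spec P_N.
\]
By the proof of Lemma \ref{bundle}, each fibre of $Z\to\mathbb{P}^n$ has dimension $\dim P_N-f$. The projection of $Z$ therefore has codimension at least $f-n$. Grade equals codimension in a polynomial ring, so Theorem \ref{EN} applies with $g=n+1$.

Fix $c$ and take $N$ large. The portion of the complex from $\Lambda^cL$ onwards is the part of the truncated Koszul complex in which filtration and length add up to $c$. The map $W_0\to\Lambda^cL$ is $\pm Q_0\cdots Q_n$. The claim follows on passing to the colimit over $N$.
\end{proof}

\subsection{The Bockstein sequence}

Let $J=Q_0\cdots Q_nM^{n+1}\subset P$. This is the ideal of maximal minors of the matrix $(\xi_{k-i}^{p^i})$, whose rows are indexed by $0\leq i\leq n$ and whose columns are indexed by the $\tau_k$.

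\begin{proof}[Proof of Theorem \ref{main}]
Each $v_i$ kills $V$, since
\[
d(Q_0\cdots\widehat{Q_i}\cdots Q_nx)=\pm v_iQ_0\cdots Q_nx.
\]
Choose a homogeneous vector space complement to $J$ in $P$. Let $\cC$ be the sum of this complement and the positive filtration part of $H_0(K_n)$. It is an $S$-submodule, and $E_2=\cC\oplus V$ by Proposition \ref{koszul}. Moreover
\begin{equation}\label{presentation}
\cC\cong(S\otimes P)/\bigl((d\tau_k)+(J)\bigr),
\end{equation}
so $\cC$ is even and generated in filtration $0$.

Since $K_n/v_n=K_{n-1}$, there is an exact sequence
\[
H_1(K_{n-1})\xrightarrow{\ Q_n\ }H_0(K_n)\xrightarrow{\ v_n\ }H_0(K_n).
\]
The first group is $Q_0\cdots Q_{n-1}M^{n+1}$. For $n>0$ this is Proposition \ref{koszul}, and for $n=0$ it holds because $K_{-1}=M$ has zero differential. So the kernel of $v_n$ on $H_0(K_n)$ is $J$. As $J$ lies in filtration $0$, it follows that $v_n$ is injective on $\cC\cong H_0(K_n)/J$. Hence $\cC$ embeds in $v_n^{-1}H_0(K_n)$, which is a projective $v_n^{-1}S$-module by Lemma \ref{bundle}.
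\end{proof}

\subsection{Topological splitting}

\begin{cor}\label{top}
There is an equivalence $X\simeq C\vee HV$. The subgroup $V\subset\pi_*X$ is killed by $p,v_1,\dots,v_n$, and $\pi_*X/V$ is even and torsion free over $\tBP{n}_*$.
\end{cor}

\begin{proof}
Choose homogeneous elements of $M$ which $Q_0\cdots Q_n$ carries to a basis of $V$. They generate a free $E(n)$-submodule, which is injective and so is a summand. This gives a free summand of $H^*X$ over the Steenrod algebra. Margolis \cite{Margolis} shows that, for a bounded below spectrum of finite type, such a summand is realized by an Eilenberg--MacLane wedge summand. Thus $X\simeq C\vee HV$, and the $E_\infty$-page for $C$ is $\cC$.

Since $v_0$ is injective on $\cC$, the group $V$ is the $p$-torsion of $\pi_*X$. In particular it is a submodule. Its nonzero elements have filtration $0$, so the $v_i$ kill it. Finally, $\pi_*X/V$ has a separated filtration whose associated graded $\cC$ is even and torsion free over $S=\mathrm{gr}\,\tBP{n}_*$.
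\end{proof}

\section{Calculations}

In this section $r=1$ and $m=m_1\geq n$. We extract a basis from the presentation \eqref{presentation}.

\begin{defn}
For $0\leq b\leq n$, let $\fa_b\subset P$ be the ideal generated by the monomials
\begin{equation}\label{chain}
\xi_{j_b}^{p^b}\xi_{j_{b+1}}^{p^{b+1}}\cdots\xi_{j_n}^{p^n},\qquad m-b<j_b\leq j_{b+1}\leq\cdots\leq j_n.
\end{equation}
Then $\fa_0\subset\fa_1\subset\cdots\subset\fa_n$. For a monomial $\mu\notin\fa_0$, let $b(\mu)$ be the largest $b\leq n$ with $\mu\notin\fa_b$.
\end{defn}

Write $\mu(t)$ for the image in $\tBP{n}_*\tBP{m}$ of the element of $BP_*BP$ obtained from $\mu$ by replacing each $\xi_j$ by $t_j$.

\begin{thm}\label{basis}
The monomials
\[
v_0^{a_0}\cdots v_b^{a_b}\mu\qquad(\mu\notin\fa_0,\ b=b(\mu),\ a_i\geq0)
\]
form an $\F_p$-basis of $\cC$. The corresponding elements $v_1^{a_1}\cdots v_b^{a_b}\mu(t)$ form a $\Z_{(p)}$-basis of $\tBP{n}_*\tBP{m}$ modulo torsion.
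\end{thm}

\subsection{Counting monomials}

Let the variable $z$ record weight, and put
\[
\Phi_h(z)=\prod_{j=1}^m\frac1{1-z^{p^j}}\sum_{m<k_1<\cdots<k_h}\ \prod_{l=1}^h\frac{z^{p^{k_l}}}{1-z^{p^{k_l}}}.
\]

\begin{lem}\label{count}
The monomials outside $\fa_b$ have generating series $\Phi_0+\cdots+\Phi_{n-b}$.
\end{lem}

\begin{proof}
Given $\mu$, choose $m-b<j_b\leq j_{b+1}\leq\cdots$ successively, each as small as possible subject to $\prod_l\xi_{j_l}^{p^l}$ dividing $\mu$. Continue for as long as possible, and let $h$ be the number of indices chosen. If $(j'_l)$ is another such sequence, not necessarily minimal, then by induction $j_l$ exists and $j_l\leq j'_l$. Indeed, any $i<l$ with $j_i=j'_l$ also has $j'_i=j'_l$, so $j'_l$ is available at step $l$. Hence $\mu\notin\fa_b$ exactly when $h\leq n-b$.

Put $i(j)=\#\{l\mid j_l\leq j\}$. The monomials producing a given sequence are the products $\mu'\prod_l\xi_{j_l}^{p^l}$ such that, for each $j>m-b$, the exponent of $\xi_j$ in $\mu'$ is less than $p^{b+i(j)}$. Their series is
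\[
\prod_lz^{p^{j_l+l}}\cdot\prod_{j>m-b}\bigl(1-z^{p^{j+b+i(j)}}\bigr)\Big/\prod_{j\geq1}\bigl(1-z^{p^j}\bigr).
\]
The numbers $j_l+l$ and $j+b+i(j)$ together list each integer greater than $m$ once. So this series is the term of $\Phi_h$ indexed by the numbers $j_l+l$.
\end{proof}

\subsection{The basis}

\begin{proof}[Proof of Theorem \ref{basis}]
Order the monomials of $S\otimes P$ in each bidegree as follows. First compare the $v$-parts lexicographically, with $v_n>\cdots>v_0$. If these agree, find the least $j$ at which the exponents of $\xi_j$ differ, and call the monomial with the smaller exponent the larger one. This order is multiplicative.

Given a monomial \eqref{chain}, set $k_l=j_l+l$, so that $m<k_b<\cdots<k_n$. For $i\leq b$, let $\Delta_i$ be the minor of $(\xi_{k-a}^{p^a})$ on the rows $a=i,b+1,\dots,n$ and the columns $k=k_b,\dots,k_n$. Replacing the first row by $(d\tau_{k_l})$ shows that
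\[
v_0\Delta_0+\cdots+v_b\Delta_b=0\quad\text{in }\cC.
\]
If $b=0$, then also $\Delta_0=0$ in $\cC$.

The leading term of $\Delta_b$ is its diagonal term \eqref{chain}. To see this, take another term, and let $k_l$ be the first column which is not matched with row $l$. It is matched with a later row, so it contributes a variable of index less than $j_l$. The diagonal entries from that column onwards involve only indices at least $j_l$.

It follows that every monomial in the ideals generated by $\fa_0$ and the $v_b\fa_b$ is a combination of smaller ones. The remaining monomials are those in the statement, so these span $\cC$.

This spanning set is closed under multiplication by $v_0$. A linear relation in one filtration would therefore give a relation of the same weight in every higher filtration. So it is enough to show that, in each weight, the set has the right size in large filtration. Let $y$ record filtration plus length. By Lemma \ref{count}, the spanning set has series
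\[
\sum_{h=0}^n\Phi_h(z)(1-y)^{h-n-1}.
\]
The Euler characteristic of $K_n$ is
\[
\frac{\prod_{k>m}(1-yz^{p^k})}{(1-y)^{n+1}\prod_{j\geq1}(1-z^{p^j})}=\sum_{h\geq0}\Phi_h(z)(1-y)^{h-n-1}.
\]
In a fixed weight the two differ by a polynomial in $y$. By Proposition \ref{koszul}, in a fixed weight the coefficients of large powers of $y$ in the Euler characteristic are the dimensions of $\cC$. This proves the first statement.

The element $v_1^{a_1}\cdots v_b^{a_b}\mu(t)$ is detected by $v_1^{a_1}\cdots v_b^{a_b}\mu$, and these classes form an $\F_p[v_0]$-basis of $\cC$. By Corollary \ref{top} and convergence, the elements form a basis after $p$-completion. The groups are finitely generated over $\Z_{(p)}$, so they form a basis before completion.
\end{proof}

\begin{ex}
Let $p=n=m=2$. Then
\begin{align*}
\fa_2&=(\xi_j^4\mid j\geq1),\\
\fa_1&=(\xi_i^2\xi_j^4\mid2\leq i\leq j),\\
\fa_0&=(\xi_i\xi_j^2\xi_l^4\mid3\leq i\leq j\leq l).
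\end{align*}
In weight $8$ we get $\F_2[v_0,v_1]\{\zeta_1^8\}\oplus\F_2[v_0,v_1,v_2]\{\zeta_1^4\zeta_2^2,\zeta_2^4,\zeta_3^2\}$. This agrees with the relation $v_2\zeta_1^8=v_1\zeta_2^4+v_0\zeta_3^2$ of \cite[\S3]{Culver}.
\end{ex}

\section{A Brown--Gitler splitting}

Fix $m\geq0$. The \emph{Brown--Gitler comodule} $B_{m-1}(k)$ is the $A_*$-subcomodule of $H_*\tBP{m-1}$ spanned by monomials of weight at most $k$, where $\tBP{-1}=H\F_p$. The weight $pk$ part of $H_*\tBP{m}$ is isomorphic to $\Sigma^{qk}B_{m-1}(k)$ as an $E(m)_*$-comodule \cite{Culver,CulverOdd}. The isomorphism sets $\xi_1=1$ and lowers all other indices by one.

\begin{thm}\label{BG}
There are finite $MU$-modules $G_0,G_1,\dots$, depending only on $p$ and $m$, with the following properties.
\begin{enumerate}
\item Let $E$ be an $\mathbb{E}_1$-$MU$-algebra whose unit extends to a map of spectra $\tBP{m}\to E$. Then there is an equivalence of left $E$-modules
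\[
E\wedge\tBP{m}\simeq\bigvee_{k\geq0}\Sigma^{qk}E\wedge_{MU}G_k.
\]
\item For $n\leq m$, every form of $\tBP{n}$ satisfies this hypothesis, and there is an isomorphism of $A_*$-comodules
\[
H_*(\tBP{n}\wedge_{MU}G_k)\cong H_*\tBP{n}\otimes B_{m-1}(k).
\]
\end{enumerate}
\end{thm}

By iteration, each spectrum $X$ of Section \ref{sec:ASS} is a wedge of finite $\tBP{n}$-modules.

Here is the plan. We consider the curves $c$ on the universal $p$-typical formal group for which $[p]c$ has no coordinates beyond the $m$th. Those with leading coefficient $1$ give an $MU$-module $Y$, and we show that $Y\simeq MU\wedge\tBP{m}$. Those with leading coefficient $0$ give an $MU$-module $G$, which is graded by weight. After a finite free extension, a curve of the second kind can be added to one of the first kind. This gives a map $Y\to G\wedge_{MU}Y$, which plays the role of a Thom diagonal.

\subsection{Quotients of polynomial $MU$-algebras}

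The infinite loop map $\Z\times BU\to\mathrm{Pic}(MU)$ given by the $J$-homomorphism is null on $BU$, so it factors through $\Z$. A commutative monoid $\Pi$ with an even grading therefore has a $\Pi$-graded $\mathbb{E}_\infty$-$MU$-algebra $MU[\Pi]$, with homotopy $MU_*[\Pi]$ (compare \cite{HW}). In particular, we may adjoin polynomial variables of even degree to an $\mathbb{E}_\infty$-$MU$-algebra, and we may give them extra gradings.

Let $R$ be an $\mathbb{E}_\infty$-$MU$-algebra, let $N$ be an $R$-module, and let $y_1,y_2,\dots\in\pi_*R$ be homogeneous. We write $N/(y)$ for the colimit of the modules
\[
N_k=N\wedge_RR/y_1\wedge_R\cdots\wedge_RR/y_k.
\]
These come with cofibre sequences $\Sigma^{|y_k|}N_{k-1}\to N_{k-1}\to N_k$. A \emph{map of towers} between two such systems is a sequence of $MU$-module maps $\phi_k$ such that each $(\Sigma^{|y_k|}\phi_{k-1},\phi_{k-1},\phi_k)$ is a map of cofibre sequences. If the bottom map $\phi_0$ is an equivalence, then so is every $\phi_k$, and the colimits are equivalent.

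Let $\Ann(N)\subset\pi_*R$ be the ideal of elements which act on $N$ by null $R$-module maps. Suppose that $\pi_*R$ is an even integral domain and $y\neq0$. Then $\pi_*(R/y)$ is even, so a self-map of $R/y$ of even degree is determined by its restriction to $R$. Hence $y\in\Ann(R/y)$, and so $y\in\Ann(N\wedge_RR/y)$ for every $N$.

\begin{lem}\label{subst}
Let $\pi_*R$ be an even integral domain, let $N$ be an $R$-module, and let $\iota\in\pi_0N$. Let $f:MU_*[z_1,z_2,\dots]\to\pi_*R$ be a map of graded $MU_*$-algebras. Suppose that $g_k\in MU_*[z]$ and $0\neq y_k\in\pi_*R$ have equal degrees and satisfy
\[
f(g_k)-y_k\in\Ann(N)+(y_1,\dots,y_{k-1}).
\]
Then there is a map of towers $MU[z]/(g)\to N/(y)$ whose bottom map induces $a\mapsto f(a)\iota$.
\end{lem}

\begin{proof}
Put $N'=N\wedge_RR[z]/(z_j-f(z_j))$. This is an $R[z]$-module, and $N\to N'$ is an equivalence of $R$-modules. Each $a-f(a)$ lies in $\Ann(N')$. The class $\iota$ defines an $MU[z]$-module map $MU[z]\to N'$, and so a map of towers $MU[z]/(g)\to N'/(g)$.

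By hypothesis, $g_k$ and $y_k$ act on $N'/(y_1,\dots,y_{k-1})$ by homotopic $R[z]$-module maps. So the identity of $N'$ extends, one stage at a time, to a map of towers of $R[z]$-modules $N'/(g)\to N'/(y)$. Finally, $N'/(y)\simeq N/(y)$.
\end{proof}

\subsection{Curves}

Let $F$ be the formal group law over $MU_*$ induced from $BP_*$, with logarithm $\sum\ell_iT^{p^i}$. Over a torsion free $MU_*$-algebra, a \emph{curve} will mean a power series $c(T)$ without constant term whose logarithm involves only the powers $T^{p^k}$. Curves form a group under $+_F$. Each is uniquely a sum $\sum^F_{k\geq0}c_kT^{p^k}$, and we call the $c_k$ its \emph{coordinates} \cite{Hazewinkel}. The variable $T$ has degree $-2$.

Define polynomials $\rho_k\in BP_*[t_0,\dots,t_k]$ by
\[
[p]_F\Bigl({\sum_j}^Ft_jT^{p^j}\Bigr)={\sum_k}^F\rho_k(t_0,t_1,\dots)T^{p^k}.
\]
Give $t_j$ degree $2(p^j-1)$ and weight $p^j$. Then $\rho_k$ is homogeneous of degree $2(p^k-1)$ and weight $p^k$. Since $[p]_F(T)=\sum^Fv_iT^{p^i}$, we have
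\begin{equation}\label{rho}
\rho_k\equiv\sum_{i\leq k}v_it_{k-i}^{p^i}\pmod{I^2},\qquad I=(p,v_1,v_2,\dots).
\end{equation}

\begin{defn}
Write $t=(t_1,t_2,\dots)$, and put
\[
Y=MU[t]/(\rho_k(1,t)\mid k>m),\qquad G=MU[t]/(\rho_k(0,t)\mid k>m).
\]
The module $G$ is graded by weight, and only weights divisible by $p$ occur. Define $\Sigma^{qk}G_k$ to be its summand of weight $pk$.
\end{defn}

Only finitely many monomials and relations contribute to a given weight, so $G_k$ is a finite $MU$-module.

The next lemma is a form of the familiar fact that the Teichm\"uller map $a\mapsto[a^p]$ is additive modulo $p$ in the Witt vectors.

\begin{lem}\label{carry}
There is a curve $\delta_{\alpha,\beta}$ over $MU_*[\alpha,\beta]$ with
\[
[p]_F\,\delta_{\alpha,\beta}(T)=(\alpha+\beta)^pT-_F\alpha^pT-_F\beta^pT.
\]
It vanishes when $\beta=0$, and its coefficients involve only monomials $\alpha^a\beta^b$ with $p\mid a+b$.
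\end{lem}

\begin{proof}
Put $g_j=\bigl((\alpha+\beta)^{p^{j+1}}-\alpha^{p^{j+1}}-\beta^{p^{j+1}}\bigr)/p$. The congruence $(\alpha+\beta)^{p^{j+1}}\equiv(\alpha^p+\beta^p)^{p^j}$ modulo $p^{j+1}$ gives
\[
g_j(\alpha,\beta)\equiv g_{j-1}(\alpha^p,\beta^p)\pmod{p^j}.
\]
By Dwork's lemma, the $g_j$ are the ghost components of a Witt vector $(a_0,a_1,\dots)$ over $\Z[\alpha,\beta]$. In terms of the Verschiebung, homothety and Frobenius operators on curves \cite{Hazewinkel}, the operator $\sum_j\mathbf{V}^j[a_j]\mathbf{F}^j$ multiplies the coefficient of $T^{p^k}$ in the logarithm by $\sum_{j\leq k}p^ja_j^{p^{k-j}}=g_k$. Apply it to the curve $T$. The result is an integral curve with logarithm $\sum g_k\ell_kT^{p^k}$, and all three claims follow from this formula.
\end{proof}

\subsection{A vanishing theorem}

Consider the complex $K=K_m$ of Section \ref{sec:ASS}, with $r=1$ and $n=m_1=m$. It has a further grading, which we call the \emph{$e$-degree}:
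\[
e(v_i)=p^i,\qquad e(\xi_j)=p^j-1,\qquad e(\tau_k)=p^k.
\]

\begin{prop}\label{vanish}
For every weight $w$ and every $\ell>0$, the group $H^\ell\Hom_S(K(w),S)$ is zero in nonnegative $e$-degrees.
\end{prop}

\begin{proof}
All degrees in this proof are $e$-degrees. Call a finitely generated graded free $S$-module \emph{nonpositive} if its generators have degree at most $0$. The local cohomology of $S$ at the origin lies in negative degrees. So if $L$ is nonpositive, then in nonnegative degrees $H^0(U,L)=L$ and $H^{>0}(U,L)=0$. The terms of $\Hom_S(K(w),S)$ are nonpositive. By Lemma \ref{bundle}, the group in question therefore agrees with $H^\ell(U,\cF(w)^\vee)$ in nonnegative degrees.

Call a graded vector bundle on $U$ \emph{good} if it has a left resolution, possibly infinite, by nonpositive free modules. Since $U$ has finite cohomological dimension, dimension shifting shows that a good bundle has no higher cohomology in nonnegative degrees. We will show that $\cF(w)^\vee$ is an iterated extension of good bundles.

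\emph{Step 1: the additive part.} For $k\geq1$, let $\cB_k$ be the sheaf on $U$ with generators $b_0,\dots,b_{k-1}$, where $b_a$ has degree $p^k-p^a$, and with relations
\[
\sum_{i=0}^mv_i^{p^j}b_{i+j}=0\qquad(0\leq j<k-m).
\]
The relations have degree $p^k$, and they are in echelon form at each point of $U$. So $\cB_k$ is a vector bundle of rank $\min(k,m)$.

We claim that $\cB_k^\vee$ is good. This is clear if $k\leq m$ or $m=0$. Otherwise $\cB_k^\vee$ is the kernel of a map $L\to L'$ which is surjective on $U$. Here $L$ has generators in degrees $p^a-p^k$ for $0\leq a<k$, and $L'$ has $g=k-m$ generators in degree $-p^k$. Theorem \ref{EN} with $c=1$ resolves this kernel by the modules $W_j$. A generator of $W_j$ involves a subset $A\subset\{0,\dots,k-1\}$ of size $g+1+j$, and has degree
\[
\sum_{a\in A}(p^a-p^k)+(g+j)p^k=\sum_{a\in A}p^a-p^k<0.
\]
This proves the claim.

\emph{Step 2: a filtration.} The sum $\cF=\bigoplus_w\cF(w)$ is the sheaf of algebras $\mathcal{O}_U[\xi_1,\xi_2,\dots]/(d\tau_k)$. Sending $b_a$ to $\xi_{k-a}^{p^a}$ defines a map $\cB_k\to\cF(p^k)$, because the $j$th relation goes to $(d\tau_{k-j})^{p^j}$. The images generate $\cF$ as an algebra, and the $p$th power of a section coming from $\cB_k$ comes from $\cB_{k+1}$. Filter $\cF$ by the number of such factors. We obtain a weight-preserving surjection
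\begin{equation}\label{PBW}
\bigotimes_{k\geq1}\overline{\Sym}(\cB_k)\to\mathrm{gr}\,\cF,
\end{equation}
where $\overline{\Sym}$ is the symmetric algebra modulo $p$th powers of generators. The source is a vector bundle in each weight, and its ranks have series
\[
\prod_{k\geq1}\Bigl(\frac{1-z^{p^{k+1}}}{1-z^{p^k}}\Bigr)^{\min(k,m)}=\prod_{k=1}^m\frac1{1-z^{p^k}}.
\]
This is also the series of ranks of $\cF$, which is polynomial on $\xi_1,\dots,\xi_m$ where $v_0$ is invertible. So the kernel of \eqref{PBW} is torsion, and hence zero.

\emph{Step 3: conclusion.} By Step 2, $\cF(w)^\vee$ is an iterated extension of bundles $\Psi(\cB_1^\vee,\cB_2^\vee,\dots)$, where
\[
\Psi(L_1,L_2,\dots)=\Bigl(\bigotimes_k\overline{\Sym}^{a_k}(L_k^\vee)\Bigr)^\vee,\qquad\sum a_kp^k=w.
\]
The functor $\Psi$ takes nonpositive free modules to nonpositive free modules. Use the Dold--Kan correspondence to turn the resolutions of Step 1 into simplicial resolutions, and apply $\Psi$ degreewise. On an affine open set the augmentations are simplicial homotopy equivalences, and any functor preserves these. We therefore get a resolution, and $\Psi(\cB_1^\vee,\cB_2^\vee,\dots)$ is good.
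\end{proof}

\subsection{A model for $MU\wedge\tBP{m}$}

Let $\Gamma=MU\wedge MU$, regarded as an $MU$-algebra through the left unit. Write $\bar a=\eta_R(a)$. Then $\pi_*\Gamma=MU_*[t_j,\bar x_i]$, where the $t_j$ come from $BP_*BP$, and
\[
MU\wedge\tBP{m}=\Gamma/(\bar x_i,\ y_k\ (k>m)),\qquad y_k=\bar v_k-\bar f_k.
\]
The curve $\gamma(T)=T+_F\sum^F_{j\geq1}t_jT^{p^j}$ is an isomorphism from $\eta_RF$ to $F$ \cite[Appendix A2]{Ravenel}. Hence
\begin{equation}\label{pgamma}
[p]_F\gamma(T)={\sum_{i\geq0}}^F\gamma(\bar v_iT^{p^i}).
\end{equation}
Thus the $\bar v_i$ are the coordinates of $[p]_F\gamma$ with respect to $\gamma$, while the $\rho_i(1,t)$ are its coordinates with respect to $T$. To pass between the two we modify $\gamma$ by a universal operator on curves.

Adjoin variables $u_0,\dots,u_m$ and $s_0,s_1,\dots$ to $\Gamma$, with gradings as follows. The ring $\Gamma$ has $e$-degree $0$ and weight $0$.
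\[
\begin{array}{c|ccc}
&\text{degree}&e\text{-degree}&\text{weight}\\\hline
u_i&2(p^i-1)&p^i&0\\
s_j&2(p^j-1)&p^j-1&p^j
\end{array}
\]
For $k>m$ we define $u_k\in\pi_*\Gamma[u_0,\dots,u_m]$ from $f_k$. A monomial $v^a$ of $f_k$ has at least two factors, so $\sum a_ip^i=p^k-1+\sum a_i>p^k$. Taking its factors in order of decreasing index, we find a proper divisor $v^b$ with $\sum b_ip^i=p^k$. Let $u_k$ be obtained from $f_k$ by replacing each $v^a$ by $u^b\bar v^{a-b}$. Then $u_k$ has $e$-degree $p^k$, its coefficients lie in $\pi_{>0}\Gamma$, and it becomes $\bar f_k$ when $u_i=\bar v_i$ for $i\leq m$.

For a curve $c$, put $(\theta c)(T)=\sum^F_{j\geq0}c(s_jT^{p^j})$. The operator $\theta$ is additive. Let $\sigma_k$ be the $k$th coordinate of $\theta\omega$, where
\[
\omega(T)={\sum_{i\geq0}}^F\gamma(u_iT^{p^i}).
\]
Then $\sigma_k$ has $e$-degree $p^k$ and weight $p^k$. Let $\mathfrak{n}$ be the ideal of $\pi_*\Gamma$ generated by $p$ and the elements of positive degree. Modulo $\mathfrak{n}$ the law $F$ is additive and $\gamma=T$, so for $k>m$ we have
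\begin{equation}\label{sigma}
\sigma_k\equiv\sum_{i=0}^mu_is_{k-i}^{p^i}\pmod{\mathfrak{n}}.
\end{equation}

\begin{lem}\label{retract}
Let $L=\Gamma[u,s]/(s_0-1,\ \sigma_k\ (k>m))$. The unit $\Gamma[u]\to L$ has a retraction $\lambda$ as a map of $e$-graded $\Gamma[u]$-modules.
\end{lem}

\begin{proof}
Let $L(w)$ be the weight $w$ part of $\Gamma[u,s]/(\sigma_k\mid k>m)$. Then $L$ is the telescope of
\[
\Gamma[u]=L(0)\xrightarrow{s_0}L(1)\xrightarrow{s_0}L(2)\to\cdots.
\]
We extend the identity of $\Gamma[u]$ one stage at a time. The obstruction at stage $w$ lies in $\pi_{-1}$ of the spectrum of $e$-graded $\Gamma[u]$-module maps from $L(w)/L(w-1)$ to $\Gamma[u]$. It is enough to show that this spectrum has even homotopy.

The Koszul filtration of $L(w)/L(w-1)$ is finite, and gives a spectral sequence converging to these homotopy groups. To describe its $E_1$-page, take the weight $w$ part of the Koszul complex of $(s_0,\sigma_{m+1},\sigma_{m+2},\dots)$, dualize it over $\pi_*\Gamma[u]$, and keep $e$-degree $0$. This is a bounded cochain complex of finitely generated, even, free $\pi_*\Gamma$-modules.

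By \eqref{sigma}, its reduction modulo $\mathfrak{n}$ is homotopy equivalent to the $e$-degree $0$ part of $\Hom_S(K(w),S)$. This is exact in positive cochain degrees by Proposition \ref{vanish}. The same then holds before reduction: by Nakayama's lemma the last differential is onto, so it splits off, and we continue downwards. The $E_2$-page is thus concentrated in cochain degree $0$, and is even.
\end{proof}

\begin{prop}\label{model}
There is a unit-preserving equivalence of $MU$-modules $Y\simeq MU\wedge\tBP{m}$.
\end{prop}

\begin{proof}
Put $N_0=\Gamma[u]/(\bar x_i,\ u_0-\bar v_0,\dots,u_m-\bar v_m)$. Then $\pi_*N_0=MU_*[t]$ and $N_0/(y)\simeq MU\wedge\tBP{m}$. We apply Lemma \ref{subst} with
\[
R=\Gamma[u,s],\qquad N=N_0\wedge_{\Gamma[u]}L,\qquad\iota=1,\qquad g_k=\rho_k(1,z)\quad(k>m).
\]
Let $f(z_j)$ be the $j$th coordinate of $\theta\gamma$, evaluated at $s_0=1$.

To check the hypothesis for $k$, work modulo $\Ann(N)$ and the $y_j$ with $m<j<k$. Then $s_0=1$, $\sigma_k=0$, $u_j=\bar v_j$ for $j<k$, and $\bar v_k-u_k=y_k$. By \eqref{pgamma},
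\[
[p]_F\gamma-_F\omega=y_kT^{p^k}+\text{higher powers of }T.
\]
The operator $\theta$ preserves leading terms and commutes with $[p]_F$. So the $k$th coordinate $f(g_k)$ of $[p]_F\theta\gamma$ is $\sigma_k+y_k=y_k$, as required.

Composing with $1\wedge\lambda:N\to N_0$, we get a map of towers $Y\to N/(y)\to N_0/(y)$. Given $a\in MU_*[z]$, write $f(a)=\sum_Ja_Js^J$, where $a_J\in MU_*[t]$ and $s^J$ runs over monomials in $s_1,s_2,\dots$. The constant term is $a(t)$. The bottom map of towers sends $a$ to $\sum_Ja_J\lambda(s^J)$. If $s^J\neq1$, then $\lambda(s^J)$ has positive $e$-degree, so it lies in $(u_0,\dots,u_m)$. Its image in $MU_*[t]$ lies in $I\cdot MU_*[t]$, because $I$ is an invariant ideal. Thus modulo $I$ the bottom map is $a(z)\mapsto a(t)$. It is an isomorphism by Nakayama's lemma, and the proposition follows.
\end{proof}

\begin{cor}\label{unique}
At every prime, any two forms of $\tBP{m}$ are equivalent as $p$-local spectra, by a map preserving the unit.
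\end{cor}

\begin{proof}
The module $Y$ does not depend on the form. For two forms we therefore have a unit-preserving map
\[
\tBP{m}\to MU\wedge\tBP{m}\simeq MU\wedge\tBP{m}'\to\tBP{m}'.
\]
The two cohomologies are isomorphic cyclic modules over the Steenrod algebra, so this is a cohomology isomorphism. Both spectra are connective and of finite type, so it is an equivalence.
\end{proof}

\subsection{The splitting}

\begin{proof}[Proof of Theorem \ref{BG}(1)]
By Proposition \ref{model}, the hypothesis on $E$ gives an $MU$-module map $\varepsilon:Y\to E$ with $\varepsilon(1)=1$. It is enough to show that $E\wedge_{MU}Y\simeq E\wedge_{MU}G$.

Let $\Pi$ be the monoid of monomials $\prod_{i=1}^m\alpha_i^{a_i}\beta_i^{b_i}$ with $p\mid a_i+b_i$ for each $i$. Give such a monomial the degree $\sum_i2(p^i-1)(a_i+b_i)/p$. Let $t'$ be a second copy of the variables $t$, and put
\[
R=MU[t,t'][\Pi],\qquad D=R/\bigl(\alpha_i^p-\rho_i(0,t),\ \beta_i^p-\rho_i(1,t')\mid1\leq i\leq m\bigr).
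\]
The ring $\Z[\Pi]$ is free over $\Z[\alpha_i^p,\beta_i^p]$ on the monomials of $\Pi$ whose exponents are all less than $p$. So $D$ is a free $MU[t,t']$-module on these monomials. Let $\mathrm{pr}:D\to MU[t,t']$ be the projection onto the monomial $1$. Put
\[
N=D/(\rho_k(1,t')\mid k>m).
\]
Then $\mathrm{pr}$ and $\varepsilon$ induce a map of $MU[t]$-modules
\begin{equation}\label{project}
N\to Y\wedge_{MU}MU[t]\to E\wedge_{MU}MU[t].
\end{equation}

By Lemma \ref{carry}, we may form the homogeneous curve
\[
c(T)={\sum_{j\geq1}}^Ft_jT^{p^j}+_F\Bigl(T+_F{\sum_{j\geq1}}^Ft'_jT^{p^j}\Bigr)+_F{\sum_{1\leq i\leq m}}^{\!\!\!F}\ \delta_{\alpha_i,\beta_i}(T^{p^i})
\]
over $\pi_*R$. Its leading coordinate is $1$. Let $f(z_j)$ be its $j$th coordinate. Modulo $\Ann(N)$, the terms $\alpha_i^pT^{p^i}$ and $\beta_i^pT^{p^i}$ cancel in $[p]_Fc$, and we are left with
\[
[p]_Fc\equiv pT+_F{\sum_{1\leq i\leq m}}^{\!\!\!F}\ (\alpha_i+\beta_i)^pT^{p^i}+_F{\sum_{k>m}}^F\rho_k(0,t)T^{p^k}.
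\]
Hence $f(\rho_k(1,z))\equiv\rho_k(0,t)$ for $k>m$. Lemma \ref{subst} and \eqref{project} now give maps of towers
\[
Y\to N/(\rho_k(0,t)\mid k>m)\to E\wedge_{MU}G.
\]
Extend the composite to a map of towers of left $E$-modules $E\wedge_{MU}Y\to E\wedge_{MU}G$.

It remains to examine the bottom map $E_*[z]\to E_*[t]$. The difference $f(z^J)-t^J$ lies in the ideal generated by $MU_{>0}$, the $t'_j$, and the monomials of $\Pi$ involving some $\beta_i$. The projection $\mathrm{pr}$ sends such a monomial either to $0$ or to a multiple of $\rho_i(1,t')$, which is an element of $MU_*[t']$ of positive degree. It follows that the bottom map sends $z^J$ to $t^J$ plus an $E_*$-combination of monomials in $t$ of smaller degree. It is therefore an isomorphism.
\end{proof}

\subsection{The homology of the summands}

\begin{proof}[Proof of Theorem \ref{BG}(2)]
Take a form of $\tBP{n}$, and omit the relations $v_k-f_k$ with $n<k\leq m$ from its definition. This gives a form of $\tBP{m}$ with a unit-preserving map to $\tBP{n}$. By Corollary \ref{unique}, every form of $\tBP{m}$ has such a map.

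The algebra $H_*(MU[t])=(H_*MU)[t]$ is even, and the $t_j$ are primitive. The Hurewicz image of $\rho_k(0,t)$ is zero. So $H_*(MU[t]/\rho_k(0,t))$ is free over this algebra on $1$ and a class $\tau_k$ of degree $2p^k-1$ and weight $p^k$. Its coaction is given by the class in $\Ext^1$ which detects $\rho_k(0,t)$. Elements of $I^2$ have Adams filtration at least $2$. The class detecting $v_i$ maps to $v_i\in\Ext^1_{E(n)_*}(\F_p,\F_p)$ if $i\leq n$, and to $0$ otherwise. After normalizing the sign of $\tau_k$, equation \eqref{rho} therefore gives
\[
Q_i\tau_k\equiv t_{k-i}^{p^i}\pmod{H_{>0}MU}\qquad(0\leq i\leq n).
\]
By the K\"unneth theorem, $H_*G$ is free over $H_*MU$, and
\[
\F_p\otimes_{H_*MU}H_*G\cong H_*\tBP{m}
\]
as $E(n)_*$-comodules graded by weight, with $t_j$ corresponding to $\xi_j$.

The augmentation of $H_*\tBP{n}$ now gives an $E(n)_*$-comodule map from
\[
H_*(\tBP{n}\wedge_{MU}G)=H_*\tBP{n}\otimes_{H_*MU}H_*G
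\]
to $H_*\tBP{m}$. Its adjoint is a weight-preserving map of $A_*$-comodules
\[
H_*(\tBP{n}\wedge_{MU}G)\to A_*\square_{E(n)_*}H_*\tBP{m}.
\]
Filter both sides by length in the classes $\tau_k$ just constructed. On each layer the map is a sum of copies of the isomorphism $H_*\tBP{n}\cong A_*\square_{E(n)_*}\F_p$, so it is an isomorphism. In weight $pk$ the target is
\[
A_*\square_{E(n)_*}\Sigma^{qk}B_{m-1}(k)\cong\Sigma^{qk}H_*\tBP{n}\otimes B_{m-1}(k),
\]
by the shearing isomorphism.
\end{proof}

\end{document}
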